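\documentclass[11pt]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TP}{\mathbb{TP}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title{A short proof of Develin's theorem on tropical secant varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a one-paragraph proof of Develin's theorem that a vector lies in the
$k$-th tropical secant variety of an ordinary linear space exactly when $k+1$
upper facets cover the associated lifted point configuration. The proof makes
a single extremal choice and uses no result about polyhedra. We also deduce
the description of the secant variety as a complex of regular subdivisions,
and work out the argument for Barvinok rank.
\end{abstract}

\maketitle

\section{Introduction}

The tropical sum $y\oplus z$ of two vectors in $\RR^n$ is their coordinatewise
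minimum, and tropical projective space is the quotient
$\TP^{n-1}=\RR^n/\RR(1,\ldots,1)$. We identify an ordinary linear subspace $L$
of $\TP^{n-1}$ with its preimage in $\RR^n$. Its {\em $k$-th tropical secant
variety} is then
\[
S^k(L)=\{y^0\oplus y^1\oplus\cdots\oplus y^k \mid y^0,\ldots,y^k\in L\}.
\]

Develin~\cite{Dev} introduced these sets and described them through the upper
facets of a lifted point configuration. The motivating case is that of
matrices of bounded Barvinok rank~\cite{DSS}. Symmetric tensors and matrices
were later treated by Chan~\cite{Chan} and by Cartwright and Chan~\cite{CC},
and Draisma~\cite{Dr} used related minima of affine functions to bound the
dimensions of classical secant varieties. We know of no proof of Develin's
theorem other than the original one.

That proof is already short. It reads the summands $y^j$ as affine functions,
attaches an upper face of a polytope to each, enlarges these faces to facets,
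and checks the converse separately. The enlargement is the one step that is
not a matter of notation, since the new facets must again be upper ones. It is
taken for granted in~\cite{Dev}, as a standard consequence of the theory of
faces of polyhedra~\cite{Z}. Our simplification is to dispense with that
theory: {\em in a decomposition of $x$ whose summands agree with $x$ in as many
coordinates as possible, every summand is already an upper facet.} The
resulting proof is shorter than the original even though it leaves nothing to
be quoted.

The passage to affine functions is Develin's. The tilting move that we use to
exploit maximality is classical: it is the usual way to reach a vertex from a
feasible point of a linear program~\cite[Section~2.5]{BT}, and it underlies
gift wrapping~\cite{CK}. We claim only the resulting proof, and not these
ingredients.

In Section~\ref{main}, we prove the theorem and then derive the polyhedral
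structure of $S^k(L)$ from it. In Section~\ref{examples}, we illustrate the
proof with three points on a line. In Section~\ref{barvinok}, we specialize it
to Barvinok rank.

\section{Upper facets and secant complexes}\label{main}

Let $L\subset\TP^{n-1}$ have dimension $d$, let $M_L$ be a $d\times n$ matrix
whose rows generate it, and let $V_L=(v_1,\ldots,v_n)$ be the columns of
$M_L$. The rows are independent modulo $(1,\ldots,1)$, which says that $V_L$
affinely spans $\RR^d$. Write $[n]=\{1,\ldots,n\}$.

A height vector $x\in\RR^n$ lifts $v_i$ to $(v_i,x_i)$; let $P_x$ be the convex
hull of the lifted points. Call an affine function $f$ on $\RR^d$ a {\em roof}
for $x$ if $f(v_i)\ge x_i$ for all $i$, and let
\[
T(f)=\{i\in[n]\mid f(v_i)=x_i\}
\]
be the set of indices that it {\em touches}. By definition, the faces of the
upper envelope are the intersections of $P_x$ with graphs of roofs, and its
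facets are those of dimension $d$. So $f$ cuts out an upper facet exactly when
the points $v_i$ with $i\in T(f)$ affinely span $\RR^d$.

\begin{thm}[{Develin \cite[Theorem 2.1]{Dev}}]\label{thm-main}
A vector $x$ lies in $S^k(L)$ if and only if there are $k+1$ upper facets of
$P_x$, not necessarily distinct, which together contain all the lifted points.
\end{thm}

\begin{proof}
The points of $L$ are the vectors $(f(v_1),\ldots,f(v_n))$ with $f$ affine.
Hence $x\in S^k(L)$ if and only if $[n]=T(f_0)\cup\cdots\cup T(f_k)$ for some
roofs $f_0,\ldots,f_k$, and a cover by upper facets is a special case of this.
Conversely, if such roofs exist, choose them with $\sum_j|T(f_j)|$ as large as
possible. Suppose that one of them, $f$, does not cut out a facet. Then some
nonzero affine function $h$ vanishes at every $v_i$ with $i\in T(f)$. Since
$V_L$ spans, we may choose the sign of $h$ so that it is positive at some
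point of $V_L$. Put
\[
t=\min_{i\,:\,h(v_i)>0}\frac{f(v_i)-x_i}{h(v_i)}\ \ge\ 0 .
\]
Then $f-th$ is a roof. It touches all of $T(f)$, and also an index attaining
the minimum, which is not in $T(f)$ because $h$ is positive there. Replacing
$f$ by $f-th$ contradicts maximality.
\end{proof}

We call the passage from $f$ to $f-th$ a {\em tilt}. The newly touched point
lies outside the affine span of the old ones, so at most $d+1$ tilts turn any
roof into one that cuts out a facet, and no touched index is lost on the way.

Develin also phrases his result in terms of complexes, and we include a proof
of that form. Let $\Sigma(x)$ be the collection of sets $T(f)$, as $f$ runs
over the roofs cutting out upper facets of $P_x$. This is the {\em regular
subdivision} induced by $x$, and its members are its {\em cells}. We say that
$\Sigma$ {\em refines} $\Sigma'$ if each cell of $\Sigma$ is contained in a
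cell of $\Sigma'$. This is a partial order, since a cell determines its roof
and so lies in no other cell of the same subdivision. Set
\[
C(\Sigma)=\{y\in\RR^n\mid \Sigma \text{ refines } \Sigma(y)\}.
\]

\begin{cor}[{Develin \cite[Corollary 2.2]{Dev}}]\label{complex}
Let $\Sigma$ range over the regular subdivisions in which $[n]$ is a union of
at most $k+1$ cells. The sets $C(\Sigma)$ form a polyhedral fan with support
$S^k(L)$, in which $C(\Sigma')$ is a face of $C(\Sigma)$ if and only if
$\Sigma$ refines $\Sigma'$. This fan is a cone from $L$ over a polytopal
complex.
\end{cor}

\begin{proof}
The covering condition passes to coarsenings, so by Theorem~\ref{thm-main} the
union of these sets is $S^k(L)$. What remains is the usual construction of the
secondary fan~\cite[Chapter~7]{GKZ}, which we carry out directly. Fix
$\Sigma=\Sigma(x)$, write $\conv I$ for $\conv\{v_i\mid i\in I\}$, and note
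two facts.
\begin{enumerate}
\item[(a)] If $f$ and $g$ are roofs for the same vector, then $f\le g$ on
$\conv T(f)$, because this holds at each $v_i$ with $i\in T(f)$.
\item[(b)] Each interior point $p$ of $\conv V_L$ lies in $\conv I$ for some
$I\in\Sigma$. Indeed, at an interior point of its domain a concave function
agrees with some affine majorant. Applied to the upper envelope of $P_x$, this
gives a roof $f$ with $p\in\conv T(f)$, and tilting enlarges $T(f)$ to a cell.
\end{enumerate}

In each cell $I\in\Sigma$ choose an affine basis, and let $f_I^y$ be the affine
function interpolating $y$ on that basis. It depends linearly on $y$, and
$C(\Sigma)$ is the polyhedral cone defined by
\begin{equation}\label{cone}
f_I^y(v_i)\ge y_i\quad(I\in\Sigma,\ i\in[n]),
\qquad\text{with equality when } i\in I.
\end{equation}
For $y\in C(\Sigma)$, each $f_I^y$ cuts out an upper facet of $P_y$, and there
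are no others. To see this, let the roof $g$ for $y$ cut out a facet, take $p$
interior to $\conv T(g)$, and take $I$ as in (b). By (a), $f_I^y-g$ is
nonnegative on $\conv T(g)$ and nonpositive at $p$, so it is zero.

It follows that $C(\Sigma(y))$ is obtained from~\eqref{cone} by imposing
equality wherever it holds at $y$. In other words, $C(\Sigma(y))$ is the
smallest face of $C(\Sigma)$ containing $y$. This identifies the faces of
$C(\Sigma)$ as stated. Taking $y$ in the relative interior of the intersection
of two cones shows that this intersection is their common face $C(\Sigma(y))$.

Finally, let $\varphi(y)$ be the infimum of $\sum_i(f(v_i)-y_i)$ over all roofs
$f$ for $y$. The sum equals $nf(p)-\sum_i y_i$, where $p$ is the centroid of
$V_L$. With $I$ as in (b), fact (a) shows that $f_I^y$ attains the infimum for
every $y\in C(\Sigma)$. Thus $\varphi$ is linear on each cone, zero on $L$, and
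positive off $L$. Both $\varphi$ and the cones are invariant under translation
by $L$, so modulo $L$ the level set $\varphi=1$ meets the fan in a polytopal
complex.
\end{proof}

\section{Examples}\label{examples}

Let $L\subset\TP^2$ be generated by $(0,1,2)$, so that $V_L$ consists of the
points $z=0,1,2$ of the real line. The decomposition
\[
x=(0,1,0)=(0,1,2)\oplus(4,2,0)
\]
uses the roofs $z$ and $4-2z$. The first cuts out an upper edge of the triangle
$P_x$, while the second touches only the vertex $(2,0)$. An arbitrary edge
through this vertex would not serve, since the bottom edge leads to
$(0,1,2)\oplus(0,0,0)\ne x$. The tilt has $h=2-z$ and $t=1$, and it produces
the correct edge: $x=(0,1,2)\oplus(2,1,0)$.

The same configuration explains the wording of Theorem~\ref{thm-main}, which
follows the meaning used in Develin's proof. Facets must be allowed to repeat,
as $(0,0,0)$ lies in every $S^k(L)$ and has only one upper facet. The facets
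must also contain the lifted points, and not merely lie above them. The vector
$(0,-1,0)$ has one upper facet lying over all of $V_L$, but no roof touches
the middle point, and so it lies in no $S^k(L)$.

\section{Barvinok rank}\label{barvinok}

Let $L$ consist of the $p\times q$ matrices of the form $(a_r+b_s)$. The
{\em Barvinok rank} of a matrix $M$ is the least $m$ with $M\in S^{m-1}(L)$.
A roof is now a matrix $(a_r+b_s)$ that is entrywise at least $M$. The entries
it touches are the edges of a bipartite graph $G$ on all $p+q$ rows and
columns.

A matrix $(a'_r+b'_s)$ vanishes on these edges exactly when, on each component
of $G$, the $a'_r$ share a value $c$ and the $b'_s$ all equal $-c$. So the roof
cuts out a facet if and only if $G$ is connected. If it is not, choose a
component that contains some row and misses some column. A tilt lowers $a_r$
on the rows of this component and raises $b_s$ equally on its columns, until a
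new edge appears; this is the familiar dual update of the Hungarian
method~\cite{Kuhn}. Theorem~\ref{thm-main} therefore says that the Barvinok
rank of $M$ is the least number of connected graphs $G$ of this kind needed to
cover the edges of $K_{p,q}$. This is the criterion of~\cite[Section~5]{Dev}
for products of simplices, expressed in terms of graphs.

\begin{thebibliography}{99}

\bibitem{BT} D. Bertsimas and J. N. Tsitsiklis, {\em Introduction to Linear
Optimization}, Athena Scientific, 1997.

\bibitem{CC} D. Cartwright and M. Chan, Three notions of tropical rank for
symmetric matrices, {\em Combinatorica} {\bf 32} (2012), 55--84.

\bibitem{Chan} M. Chan, Tropical decomposition of symmetric tensors,
manuscript, University of California, Berkeley, 2008.

\bibitem{CK} D. R. Chand and S. S. Kapur, An algorithm for convex polytopes,
{\em J. ACM} {\bf 17} (1970), 78--86.

\bibitem{Dev} M. Develin, Tropical secant varieties of linear spaces,
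{\em Discrete Comput. Geom.} {\bf 35} (2006), 117--129. Numbering follows
arXiv:math/0405115.

\bibitem{DSS} M. Develin, F. Santos, and B. Sturmfels, On the rank of a
tropical matrix, in {\em Combinatorial and Computational Geometry}, MSRI Publ.
{\bf 52}, Cambridge University Press, 2005, 213--242.

\bibitem{Dr} J. Draisma, A tropical approach to secant dimensions,
{\em J. Pure Appl. Algebra} {\bf 212} (2008), 349--363.

\bibitem{GKZ} I. M. Gelfand, M. M. Kapranov, and A. V. Zelevinsky,
{\em Discriminants, Resultants, and Multidimensional Determinants},
Birkh\"auser, 1994.

\bibitem{Kuhn} H. W. Kuhn, The Hungarian method for the assignment problem,
{\em Naval Res. Logist. Quart.} {\bf 2} (1955), 83--97.

\bibitem{Z} G. M. Ziegler, {\em Lectures on Polytopes}, Graduate Texts in
Mathematics {\bf 152}, Springer, 1995.

\end{thebibliography}

\end{document}
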